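# A tree blow-up for Turán systems and the bound $t_*(4)<0.57848$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t_*(r)$ be the rescaled Turán density of large complete $r$-graphs. Sidorenko proved that $t_*(4)<0.706335$. We prove that $t_*(4)<0.57848$. This is below $2/3$, the value of $t_*(3)$ predicted by Turán's conjecture. The main tool is a blow-up along binary trees that turns any finite $r$-graph into an upper bound on $t_*(r)$. We apply it to the affine planes of $\mathbb F_2^6$. The same tool gives $t_*(r)\le \ln r+\ln\ln r+O(1)$. All proofs can be checked by hand.

## 1. Introduction

A set of vertices of an $r$-graph $H$ is *independent* if it contains no edge. Let $\alpha(H)$ be the largest size of such a set. The Turán number $T(n,k,r)$ is the minimum number of edges of an $n$-vertex $r$-graph with $\alpha(H)<k$. The ratio $T(n,k,r)/\binom nr$ is nondecreasing in $n$ [4], and its limit is denoted by $t(k,r)$. Following Sidorenko [8], put

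$$
t_*(k,r)=\frac{(k-1)^{r-1}}{r!}\,t(k,r),\qquad t_*(r)=\lim_{k\to\infty}t_*(k,r).
$$

The limit exists and equals $\inf_k t_*(k,r)$ [8, §1].

### Previous results

Turán's theorem gives $t_*(2)=1/2$. Turán's conjecture $t(k,3)=4/(k-1)^2$ would give $t_*(3)=2/3$. De Caen's inequality $t(k,r)\ge 1/\binom{k-1}{r-1}$ [1] gives $t_*(r)\ge 1/r$.

For $r=4$, the best previous upper bound that I know of is the main result of [8]:

$$
t_*(4)\le t_*(65,4)<0.706335 .
$$

For general $r$, the bound recorded in [8] is $t_*(r)\le (r-1)^{r-1}/r!$. A better bound for large $r$ follows from the estimate

$$
\binom kr\, t(k,r)\le(1+o(1))\,(k-r)\ln\binom kr\qquad(k-r\to\infty).
$$

This was proved by Sidorenko [6] for $k-r\ge r/\log_2 r$ and by Liu and Pikhurko [5] in general, using a construction of Frankl and Rödl [3]. Taking $k=r^2$ gives $t_*(r)=O(r\ln r)$.

Sidorenko [8, §9] asked whether $t_*(r-1)\le t_*(r)$ always holds, and whether $t_*(r)$ is bounded.

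### New results

**Theorem 1.**
$$
t_*(4)\le \frac1{2^{24}}\left(\frac{815}{87}\right)^3\frac{82640}{7}<0.57848 .
$$
Consequently, $T(n,\alpha+1,4)<0.57848\,n^4/\alpha^3$ for all sufficiently large $\alpha$ and all $n>\alpha$.

In particular $t_*(4)<2/3$. So if Turán's conjecture for $3$-graphs holds, even only asymptotically in $k$, then $t_*(4)<t_*(3)$, and Sidorenko's first question has a negative answer.

Theorem 1 is deduced from the following general statement.

**Theorem 2 (tree blow-up).** Let $r\ge3$ and $q=\lceil r/2\rceil$. Let $H$ be an $r$-graph with $n\ge1$ vertices, at most $e$ edges, and $\alpha(H)\le a$. Let $g_0,g_1,\dots$ be positive integers such that

$$
A=a+(q-1)\,n\sum_{j\ge0}\frac{2^j}{g_j},\qquad
B=e+\frac nq\sum_{j\ge0}2^{\,j-r(j+1)}\binom{g_j-1}{q-1}
$$

are both finite. Then $t_*(r)\le A^{r-1}B/n^r$.

Theorem 2 also improves the bound $O(r\ln r)$ by a factor of order $r$.

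**Theorem 3.** For all integers $r\ge3$ and $\rho\ge2$,
$$
t_*(r)\le(1+3/\rho)^{r-1}(2+\ln\rho).
$$
In particular, $t_*(r)\le\ln r+\ln\ln r+O(1)$.

Finally, we improve the bounds for some individual small $k$.

**Theorem 4.** For every integer $m\ge1$,
$$
t(7m+2,4)\le\frac{3m+31}{1024\,m^3},\qquad t(9m+2,4)\le\frac{3m+63}{4096\,m^3}.
$$

The table lists five cases. Its last column is the smallest bound in [8] on any $t_*(k',4)$ with $k'\le k$.

| $k$ | $t(k,4)\le$ | $t_*(k,4)<$ | from [8] |
|---|---|---|---|
| 9 | $17/512$ | 0.7084 | 0.765046 |
| 11 | $33/2048$ | 0.6714 | 0.729885 |
| 16 | $37/8192$ | 0.6352 | 0.725684 |
| 20 | $69/32768$ | 0.6018 | 0.715601 |
| 29 | $1/1536$ | 0.5955 | 0.714739 |

### Method and credits

In a blow-up of a finite hypergraph, one must stop an independent set from taking many vertices from the same class. Sidorenko [8, §§3, 4, 7] does this with a bounded number of nested partitions and with edges of types $2+2$ and $3+1$. Our construction develops that idea. We bisect the classes to unbounded depth, and at each depth we let a whole group of cells share one small allowance of extra vertices. The groups grow with the depth, so that both the total allowance and the number of added edges are convergent series.

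The zero-sum $4$-graphs on $\mathbb F_2^d$, whose independent sets are the Sidon sets, were used by Sidorenko [7] to bound codegree Turán densities. The case $d=3$ is also a building block in [8]. We use $d=5$ and $d=6$.

## 2. Proof of Theorem 2

Fix an integer $m\ge r$. Let $F$ be the disjoint union of $m$ copies of $H$, and let $W$ be its vertex set. Then $|W|=mn$, $F$ has at most $me$ edges, and $\alpha(F)\le ma$. Put

$$
L=\lceil (r-1)\log_2(mn)\rceil .
$$

For a positive integer $N$, let

$$
V=W\times\{0,1\}^L\times\{1,\dots,N\},\qquad M=2^LN,
$$

so that $|V|=mnM$.

**Cells and groups.** For $0\le j\le L$, a *cell of level $j$* is a subset of $V$ obtained by fixing the coordinate in $W$ and the first $j$ binary coordinates. There are $2^jmn$ cells of level $j$. They partition $V$, and each has size $2^{-j}M$. The cells of level $0$ correspond to the vertices of $F$. A cell of level $j<L$ is the disjoint union of two cells of level $j+1$, which we call its *halves*.

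For each $j<L$, partition the cells of level $j$ arbitrarily into $\lceil 2^jmn/g_j\rceil$ *groups*, each consisting of at most $g_j$ cells. A group may contain cells from different copies of $H$.

**Edges.** A *transversal* of $r$ disjoint sets is an $r$-set with one element in each of them. Define an $r$-graph $G$ on $V$ with three types of edges.

1. For each edge of $F$, take all transversals of the corresponding $r$ cells of level $0$.
2. For each $j<L$ and each set of $q$ cells of level $j$ in the same group, consider the $2q$ halves of these cells. If $r$ is odd, discard one of these halves arbitrarily. Take all transversals of the remaining $r$ halves.
3. Take all $r$-sets that have at least two vertices in some cell of level $L$.

**Claim 1.** $\alpha(G)\le mA+(q-1)L$.

*Proof.* Let $I$ be independent in $G$. Since $mA\ge m\ge r$, we may assume that $|I|\ge r$. Let $c_j$ be the number of cells of level $j$ that meet $I$.

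As $I$ contains no edge of type 1, the cells of level $0$ that meet $I$ correspond to an independent set of $F$. Hence $c_0\le ma$.

If two vertices of $I$ lay in one cell of level $L$, then together with any $r-2$ other vertices of $I$ they would form an edge of type 3. Hence $c_L=|I|$.

Call a cell of level $j<L$ *split* if $I$ meets both of its halves. The number of split cells of level $j$ is exactly $c_{j+1}-c_j$. If a group contained $q$ split cells, then $I$ would meet all $2q$ of their halves, and so would contain an edge of type 2. Thus each group has at most $q-1$ split cells, and

$$
c_{j+1}-c_j\le(q-1)\left(\frac{2^jmn}{g_j}+1\right).
$$

Summing over $j$, we obtain

$$
|I|=c_0+\sum_{j=0}^{L-1}(c_{j+1}-c_j)\le mA+(q-1)L. \qquad\square
$$

**Claim 2.** $G$ has at most $(mB+1)M^r$ edges.

*Proof.* There are at most $meM^r$ edges of type 1.

A cell of level $j<L$ belongs to at most $\binom{g_j-1}{q-1}$ sets of $q$ cells from its group. So level $j$ has at most $\frac{2^jmn}{q}\binom{g_j-1}{q-1}$ such sets in total. Each contributes $(2^{-j-1}M)^r$ edges of type 2. Summing over $j$ gives at most $m(B-e)M^r$ edges of type 2.

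An edge of type 3 can be specified by choosing a vertex, another vertex in the same cell of level $L$, and $r-2$ further vertices. The number of these edges is therefore at most

$$
|V|^{r-1}N=(mn)^{r-1}2^{-L}M^r\le M^r ,
$$

by the choice of $L$. Adding the three counts proves the claim. $\square$

Put $k=\lfloor mA\rfloor+(q-1)L+1$. This number does not depend on $N$, and $\alpha(G)<k$ by Claim 1. By Claim 2,

$$
T(mnM,k,r)\le(mB+1)M^r .
$$

Letting $N\to\infty$ with $m$ fixed gives $t(k,r)\le r!\,(mB+1)/(mn)^r$. Therefore

$$
t_*(k,r)\le\frac1{n^r}\left(A+\frac{(q-1)L}{m}\right)^{r-1}\left(B+\frac1m\right).
$$

Now let $m\to\infty$. Then $k\to\infty$ and $L/m\to0$, so $t_*(r)\le A^{r-1}B/n^r$. $\blacksquare$

We record the form used for $r=4$.

**Corollary 5.** Let $H$ be a $4$-graph with $n$ vertices, $e$ edges, and $\alpha(H)\le a$. For every positive integer $g$,

$$
t_*(4)\le\frac1{n^4}\left(a+\frac{2n}{g}\right)^3\left(e+\frac{ng}{16}-\frac n{28}\right). \tag{1}
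$$

*Proof.* Apply Theorem 2 with $r=4$, $q=2$ and $g_j=4^jg$. Then

$$
A=a+\frac ng\sum_{j\ge0}2^{-j}=a+\frac{2n}g
$$

and

$$
B=e+\frac n{32}\sum_{j\ge0}8^{-j}(4^jg-1)=e+\frac n{32}\left(2g-\frac87\right)=e+\frac{ng}{16}-\frac n{28}. \qquad\square
$$

## 3. Proof of Theorem 1

Let $H_d$ be the $4$-graph on $\mathbb F_2^d$ whose edges are the sets of four distinct vectors with sum zero, that is, the affine planes.

If $x,y,z$ are distinct, then $x+y+z$ differs from each of them. So every triple lies in exactly one edge, and

$$
|E(H_d)|=\frac{2^d(2^d-1)(2^d-2)}{24}. \tag{2}
$$

The following bounds on Sidon sets are known; see [2] for background and for the connection with linear codes. We include a proof, which is Plotkin's averaging argument.

**Lemma 6.** $\alpha(H_4)\le6$, $\alpha(H_5)\le7$ and $\alpha(H_6)\le9$.

*Proof.* Let $\{x_1,\dots,x_s\}$ be an independent $s$-set in $H_d$, and suppose that $\ell=s-d-1$ is positive. The space

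$$
C=\Big\{c\in\mathbb F_2^s:\ \sum_i c_i=0,\ \ \sum_i c_ix_i=0\Big\}
$$

is defined by $d+1$ linear equations. It therefore has a subspace $C'$ of dimension $\ell$.

Every vector of $C$ has even Hamming weight. Weight $2$ is impossible because the $x_i$ are distinct. Weight $4$ is impossible because they form an independent set. So every nonzero vector of $C'$ has weight at least $6$.

Each coordinate is a linear functional on $C'$, so it equals $1$ on at most $2^{\ell-1}$ vectors of $C'$. Adding the weights of all vectors of $C'$ gives

$$
6(2^\ell-1)\le s\,2^{\ell-1}.
$$

For $(d,s)=(4,7)$, $(5,8)$ and $(6,10)$, this reads $18\le14$, $18\le16$ and $42\le40$, respectively. All three are false. $\square$

By (2) and Lemma 6, Corollary 5 applies to $H_6$ with $n=64$, $e=10416$ and $a=9$. Take $g=348$. Then

$$
a+\frac{2n}g=9+\frac{32}{87}=\frac{815}{87},\qquad
e+\frac{ng}{16}-\frac n{28}=10416+1392-\frac{16}7=\frac{82640}7 .
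$$

Since $n^4=2^{24}$, this proves the first inequality of Theorem 1. For the decimal bound,

$$
\left(\frac{815}{87}\right)^3=\frac{541343375}{658503}<822.082,\qquad \frac{82640}{7}<11805.72,
$$

and

$$
822.082\cdot11805.72<9705270<9705283<0.57848\cdot2^{24}.
$$

Finally, monotonicity in $n$ gives

$$
T(n,\alpha+1,4)\le t(\alpha+1,4)\binom n4\le t_*(\alpha+1,4)\,\frac{n^4}{\alpha^3},
$$

and $t_*(\alpha+1,4)<0.57848$ for all sufficiently large $\alpha$. $\blacksquare$

## 4. Proof of Theorem 3

As in [3], we start from a random hypergraph. Fix $r\ge3$ and $\rho\ge2$. Let $a\ge r$ be an integer, and put

$$
n=\rho a,\qquad p=\binom ar\Big/\binom nr,\qquad e=\left\lfloor\frac{a(1+\ln\rho)}p\right\rfloor+1 .
$$

Choose $e$ subsets of size $r$ of an $n$-set, uniformly and independently. The expected number of $a$-sets containing none of them is

$$
\binom na(1-p)^e\le\exp\big(a(1+\ln\rho)-pe\big)<1 .
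$$

So there is an $r$-graph $H$ with $n$ vertices, at most $e$ edges, and $\alpha(H)\le a$. As $a\to\infty$ we have $p\to\rho^{-r}$, and hence

$$
\frac{e}{n\rho^{r-1}}\longrightarrow1+\ln\rho. \tag{3}
$$

Apply Theorem 2 to $H$ with $g_j=(q-1)\rho^2\,3^j$. Then

$$
A=a+\frac n{\rho^2}\sum_{j\ge0}\left(\frac23\right)^j=a\left(1+\frac3\rho\right).
$$

Using $\binom xy\le(3x/y)^y$ and $1\le q-1\le(r-1)/2$, we get

$$
\binom{g_j-1}{q-1}\le\big(3^{j+1}\rho^2\big)^{q-1}\le 3^{(j+1)(r-1)/2}\rho^{r-1}.
$$

Since $2^{j-r(j+1)}=\frac12\cdot4^{-(j+1)(r-1)/2}$, it follows that

$$
B\le e+\frac{n\rho^{r-1}}{2q}\sum_{j\ge0}\left(\frac34\right)^{(j+1)(r-1)/2}\le e+n\rho^{r-1}.
$$

In the last step we used that the sum is at most $3$ and that $2q\ge4$. As $a^{r-1}/n^r=1/(n\rho^{r-1})$, Theorem 2 gives

$$
t_*(r)\le\left(1+\frac3\rho\right)^{r-1}\left(\frac e{n\rho^{r-1}}+1\right).
$$

Letting $a\to\infty$ and using (3) proves the first assertion.

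For the second, take $\rho=\lceil3r\ln r\rceil$. Then

$$
t_*(r)\le\exp\left(\frac1{\ln r}\right)\big(2+\ln\lceil3r\ln r\rceil\big)=\ln r+\ln\ln r+O(1). \qquad\blacksquare
$$

## 5. Proof of Theorem 4

We apply a simplified form of Sidorenko's expansion [8, §3] to disjoint copies of $H_5$ or $H_6$, and give the argument in full.

Let $(d,b)$ be $(5,7)$ or $(6,9)$, and put $Q=2^d$. By Lemma 6, $\alpha(H_d)\le b$. Translations preserve the edges of $H_d$, so every affine hyperplane induces a copy of $H_{d-1}$. By Lemma 6 again, this copy has independence number at most $b-1$.

Let $F$ be the disjoint union of $m$ copies of $H_d$. It has $n=mQ$ vertices and $e=n(Q-1)(Q-2)/24$ edges. For each vertex $w$, fix an affine hyperplane $P_w$ through $w$ in the copy containing $w$. Replace each $w$ by a class $V_w$ of $M$ vertices, and take the following quadruples as edges:

1. the transversals of four classes that correspond to an edge of $F$;
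2. those with two vertices in each of two distinct classes;
3. those contained in one class;
4. those with three vertices in $V_w$ and one in $V_u$, where $u$ is in the same copy as $w$ and $u\notin P_w$.

Let $I$ be an independent set. By (1.), it meets at most $b$ classes in each copy. By (2.) and (3.), at most one class contains more than one vertex of $I$, and that class contains at most three.

If no class contains three vertices of $I$, then $|I|\le mb+1$. If $V_w$ contains three, then by (4.) the classes met by $I$ in the copy of $w$ are all indexed by points of $P_w$. There are at most $b-1$ of these, so $|I|\le(mb-1)+2=mb+1$ again.

The number of edges is at most

$$
\left(e+\frac14\binom n2+\frac n{24}+\frac{nQ}{12}\right)M^4 .
$$

Dividing by $\binom{nM}4$ and letting $M\to\infty$, we obtain

$$
t(mb+2,4)\le\frac{(Q-1)(Q-2)+3(n-1)+1+2Q}{n^3}=\frac{Q+3m-1}{Q^2m^3}.
$$

The cases $Q=32$ and $Q=64$ are the two stated inequalities. $\blacksquare$

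## 6. Concluding remarks

Corollary 5 loses nothing in principle: the infimum of its bound over all $H$ and $g$ equals $t_*(4)$. To see this, let $\rho\ge2$ be an integer, let $H$ attain $T(\rho a,a+1,4)$, and take $g=8\rho^2$. The bound is then at most

$$
\left(1+\frac1{4\rho}\right)^3\left(t_*(a+1,4)+\frac1{2\rho}\right),
$$

which tends to $t_*(4)$ as $a,\rho\to\infty$.

We do not claim that $H_6$ is the best starting hypergraph. The exact value of $t_*(4)$ remains open, as does Sidorenko's question of whether $t_*(r)$ is bounded.

## References

[1] D. de Caen, Extension of a theorem of Moon and Moser on complete subgraphs, *Ars Combin.* 16 (1983), 5–10.

[2] I. Czerwinski and A. Pott, Sidon sets, sum-free sets and linear codes, arXiv:2304.07906.

[3] P. Frankl and V. Rödl, Lower bounds for Turán's problem, *Graphs Combin.* 1 (1985), 213–216.

[4] G. Katona, T. Nemetz and M. Simonovits, On a graph problem of Turán (in Hungarian), *Mat. Lapok* 15 (1964), 228–238.

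[5] X. Liu and O. Pikhurko, A note on the minimum size of Turán systems, *Electron. J. Combin.* 33(1) (2026), P1.4; arXiv:2501.15457.

[6] A. Sidorenko, Upper bounds for Turán numbers, *J. Combin. Theory Ser. A* 77 (1997), 134–147.

[7] A. Sidorenko, Extremal problems on the hypercube and the codegree Turán density of complete $r$-graphs, *SIAM J. Discrete Math.* 32 (2018); arXiv:1710.08228.

[8] A. Sidorenko, On Turán numbers of the complete 4-graphs, *Discrete Math.* 344 (2021), 112544.
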